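\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hl}{\underline{h}}
\newcommand{\hu}{\bar{h}}
\newcommand{\al}{\underline{\alpha}}
\newcommand{\au}{\bar{\alpha}}
\newcommand{\Diag}{\operatorname{Diag}}

\begin{document}
\title{How Fast Can an AI Aggregator Safely Update?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An AI aggregator that retrains on beliefs it has influenced can help or harm social learning. For a DeGroot network of two strongly segregated islands, Acemoglu, Lin, Ozdaglar and Siderius (2026) prove that some threshold in the updating speed decides whether training weights can improve learning under every pattern of adoption. We remove their restrictions on homophily and compute both the threshold and the set of robust weights in closed form. We then ask whether the threshold exists on general networks. It does on every known network. When the network is uncertain and errors are measured in mean square, slowing down preserves robust improvement at all speeds below a constant times $H^{-1/2}$, where $H$ measures mixing time, and this order is optimal. A threshold follows for any number of islands if the range of homophily extends high enough. The unrestricted statement is false: already with three islands, robust improvement can be possible at high and low speeds and impossible in between.
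\end{abstract}

\section{Introduction}

Generative AI systems are retrained on text written by people who have been reading their answers. How often to retrain is therefore a choice that affects what a society comes to believe. \citet{ALOS}, henceforth ALOS, study this choice by adding an aggregator to a DeGroot network. The aggregator tracks a weighted average of current beliefs, and each agent gives its output some weight. The designer picks the training weights without knowing how much anyone will rely on the output. The weights are \emph{robust} if they bring the consensus closer to the efficient benchmark in every admissible environment.

The main result of ALOS, their Theorem 2, concerns two islands with size ratio $\pi>1$ and homophily in an interval $[\hl,\hu]$. If $\hl>2\pi$ and $\hu>20\pi$, robust weights have measure zero above some critical speed and positive measure below it. The theorem does not give the critical speed. It leaves out weak and moderate homophily, and it covers no other network. One would like to know whether every class of networks has such a threshold and, if so, where it lies.

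Our first contribution is a complete solution for two islands. For all $\pi>1$ and $1<\hl\le\hu$, the robust weights form an explicit interval, and the critical speed is a root of one of two explicit quadratics. We also determine exactly when fast updating destroys robustness. The argument of ALOS does not extend to this range. It shows that the robust set grows as updating slows, which is false at low homophily.

Our second contribution concerns general networks. We show that finding the worst pattern of adoption is an optimal stopping problem, so that robustness reduces to linear inequalities in the training weights. From this we prove that every known network has a threshold. For an uncertain network and the mean-square learning gap, we prove that slowing down preserves robust improvement on a range of speeds whose order is optimal. This gives the ALOS conclusion for any number of islands, with a critical speed of order $1/\hu$.

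Finally, we show that the general statement is false. An aggregator that updates quickly is pulled back toward the population, so it can afford extreme training weights. A slow aggregator does not need such weights. An aggregator of intermediate speed may need them and be unable to afford them. We exhibit this effect with two agents and two candidate networks, and within the island model itself.

\paragraph{Related Literature.}
The learning rule is that of \citet{DeGroot}; see \citet{GJ10} for its efficiency and \citet{GJ12} for the role of homophily. The model, the consensus formula \eqref{eq:w} and the notion of robust improvement are due to ALOS. Their proof also contains our upper bound on the training weight and, for $h>2\pi$, our lower bound. We know of no later work on their threshold. \citet{BosBosi} study the stability of a different AI feedback loop, and \citet{AC} compute the consensus when a hub influences all agents equally.

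Our starting point uses standard tools. The consensus involves a random walk with node-dependent restart, as in \citet{AHS}. Describing stopping rules by expected numbers of visits goes back to \citet{Pitman} and \citet{LW}. Control methods of this kind are applied to PageRank by \citet{CJB} and \citet{FABG}, and \citet{AKPT} optimize over agents' susceptibilities in a model with fixed innate opinions. What is new here is the comparison across updating speeds.

\paragraph{Paper Outline.}
Section~\ref{sec:model} sets up the model. Section~\ref{sec:general} derives the stopping test and treats known networks. Section~\ref{sec:two} solves the two-island problem. Section~\ref{sec:unknown} treats uncertain networks and gives the counterexamples. Section~\ref{sec:conclusion} concludes, and the appendix contains all proofs.

\section{Model}\label{sec:model}

There are $k$ nodes, each an individual or an island of identical individuals. Their population shares form a positive row vector $q$, and their initial beliefs form a column vector $p(0)$. The efficient benchmark is $\hat\theta=qp(0)$. We write $e_i$ for the unit row vectors and $\one$ for the column of ones. Inequalities and positive parts are componentwise.

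\paragraph{Learning.}
A \emph{network} is a strongly connected, aperiodic, row-stochastic matrix $T$. Without AI, $p(t+1)=Tp(t)$, and beliefs converge to $sp(0)$, where $s$ is the stationary distribution of $T$.

The aggregator has a probability vector $\alpha$ of training weights and inertia $\rho\in(0,1)$. We call $\eps=1-\rho$ its \emph{speed}. Reliance on it is described by $\beta\in(0,1)^k$. Its output starts at $A(1)=\alpha p(0)$, while $p(1)=Tp(0)$. For $t\ge1$,
\[
A(t+1)=\rho A(t)+\eps\,\alpha p(t),\qquad p_i(t+1)=(1-\beta_i)(Tp(t))_i+\beta_iA(t).
\]
By Theorem 1 of ALOS, beliefs converge to $wp(0)$, where
\begin{equation}\label{eq:w}
w=\frac{\alpha+\eps xT}{N},\qquad N=1+\eps x\one,\qquad x=\alpha R_\beta,\qquad R_\beta=\bigl(I-(I-\Diag\beta)T\bigr)^{-1}.
\end{equation}

\paragraph{Learning gaps.}
Fix a seminorm on row vectors with zero sum. The learning gap is $\|w-q\|$ with the aggregator and $r(T)=\|s-q\|$ without it. Two choices matter most. The \emph{realized gap} $\|v\|=|vp(0)|$ is the one used by ALOS. The \emph{mean-square gap} is given by
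\[
\|v\|^2=\sum_i v_i^2/q_i .
\]
It arises when individuals' signals have independent errors of equal variance and each node starts from its members' average. In that case $\|w-q\|^2$ is proportional to the expected squared distance between the consensus and $\hat\theta$. With two nodes, all nonzero seminorms are proportional.

\paragraph{Robust improvement.}
Let $\cT$ be a nonempty compact class of networks, each with $r(T)>0$. Define
\[
\Lambda_\rho=\bigl\{\alpha:\ \|w-q\|<r(T)\text{ for all }T\in\cT\text{ and all }\beta\in(0,1)^k\bigr\}.
\]
We say that $\cT$ \emph{has a threshold} $\rho^\star\in[0,1)$ if $\Lambda_\rho$ is empty for $\rho<\rho^\star$ and has positive Lebesgue measure in the simplex for $\rho>\rho^\star$.

The \emph{island model} with homophily $h>1$ is the network
\begin{equation}\label{eq:F}
F_{ij}=\frac{q_j\,(1+(h-1)1_{\{i=j\}})}{1+(h-1)q_i},
\end{equation}
and its class is obtained by letting $h$ range over $[\hl,\hu]$. For $k=2$ this is the class studied by ALOS.

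\section{Robust Improvement on General Networks}\label{sec:general}

\subsection{A Stopping Test}

A \emph{test} for $T$ is a column vector $f=\psi-r(T)\one$, where $q\psi=0$ and $v\psi\le\|v\|$ for all $v$ with zero sum. By duality, $\|w-q\|-r(T)=\max_f wf$ for every probability vector $w$. Every test satisfies $qf=-r(T)$ and $sf\le0$. For the realized gap, the maximum is attained at one of the two tests $f^\pm=\pm(p(0)-\hat\theta\one)-r(T)\one$. Define
\[
M_T(\eps,\alpha)=\sup_\beta N\bigl(\|w-q\|-r(T)\bigr),\qquad
H(T)=\max_{i,j}\Bigl\|\sum_{t\ge1}(e_i-e_j)T^t\Bigr\|.
\]
The first quantity is the worst-case margin of $\alpha$. The second accumulates the disagreement between two nodes and plays the role of a mixing time.

\begin{proposition}\label{prop:test}
For each test $f$, the inequality $V\ge Tf+(TV)^+$ has a least solution $V_f$. It satisfies the inequality with equality, $V_f\le H(T)\one$, and
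\begin{equation}\label{eq:M}
M_T(\eps,\alpha)=\sup_f\ \alpha(f+\eps V_f).
\end{equation}
For the realized gap, $f^+$ and $f^-$ suffice in \eqref{eq:M}. Moreover:
\begin{enumerate}
\item if $\alpha\in\Lambda_\rho$, then $M_T(\eps,\alpha)\le0$ for all $T\in\cT$;
\item if $\sup_{T\in\cT}M_T(\eps,\alpha)<0$ for some $\alpha$, then $\Lambda_\rho$ has positive measure;
\item if $\eps H(T)<r(T)$ for all $T\in\cT$, then the condition in part 2 holds with $\alpha=q$.
\end{enumerate}
\end{proposition}

To interpret Proposition~\ref{prop:test}, trace a belief backward through the network. The trace stops at node $i$ with probability $\beta_i$, when it reaches the aggregator. An adversary who chooses adoption therefore chooses a stopping rule, and $V_f$ is the largest bias that such a rule can accumulate. Part 3 says that sufficiently slow updating works for every class.

\subsection{Known Networks}

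\begin{theorem}\label{thm:known}
Let $\cT$ consist of a single network, and let the seminorm be arbitrary. If $\Lambda_\rho$ is nonempty, then $\Lambda_{\rho'}$ has positive measure for every $\rho'>\rho$. Hence $\cT$ has a threshold.
\end{theorem}

Theorem~\ref{thm:known} does not say that the same weights remain robust, and in general they do not. The proof builds new weights by letting the old ones diffuse through $T$. The slower aggregator thereby receives in its training data what the faster one would have absorbed through feedback. This construction requires knowledge of $T$.

\section{How Fast an Aggregator Can Update on Two Islands}\label{sec:two}

With two nodes, we let $q,s,\alpha,w$ denote first coordinates. For $T=\left(\begin{smallmatrix}1-a&a\\ b&1-b\end{smallmatrix}\right)$, put
\[
\lambda=1-a-b,\quad \kappa=\frac{\lambda}{1-\lambda},\quad s=\frac{b}{a+b},\quad \delta=s-q,\quad \ell=q-\delta,\quad m=\frac{(s\lambda^2-2\delta)^+}{b},
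\]
and
\begin{equation}\label{eq:bounds}
\au=\frac{s(1+\eps\lambda)}{1+\eps\kappa},\qquad
\al=\frac{\ell+\eps(s\lambda-2\delta+m)}{1+\eps(\lambda+m)}.
\end{equation}
In the two-island model, $q=\pi/(\pi+1)$, $a=1/(h\pi+1)$ and $b=\pi/(h+\pi)$, so all these quantities are functions of $h$. Write $s_*,\lambda_*,\kappa_*$ and so on for their values at $\hu$. For each $h$, define the quadratic
\[
P_h(\eps)=s_*(1+\eps\lambda_*)\bigl(1+\eps(\lambda+m)\bigr)-(1+\eps\kappa_*)\bigl(\ell+\eps(s\lambda-2\delta+m)\bigr),
\]
which has the sign of $\au(\hu)-\al(h)$. Finally, let
\[
E=\frac{(\pi-1)(\hu+\pi)}{\pi(\hu^2-1)}.
\]

\begin{theorem}\label{thm:two}
Let $\pi>1$ and $1<\hl\le\hu<\infty$.
\begin{enumerate}
\item For every $\rho\in(0,1)$,
\[
\Lambda_\rho=\bigl\{\alpha:\ \max\{\al(\hl),\al(\hu)\}\le\alpha\le\min\{\au(\hl),\au(\hu)\}\bigr\}.
\]
\item Each of $P_{\hl}$ and $P_{\hu}$ has at most one root in $(0,1)$. Let $1-\rho^\star$ be the smallest of these roots, or $1$ if there is none. Then $\Lambda_\rho$ is empty for $\rho<\rho^\star$, a single point for $\rho=\rho^\star>0$, and an interval of positive length for $\rho>\rho^\star$. Moreover, $\rho^\star>0$ if and only if $\min\{P_{\hl}(1),P_{\hu}(1)\}<0$.
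\item Proportional training $\alpha=q$ is robust if and only if $1-\rho\le E$, and
\[
\min\{1,E\}\le1-\rho^\star\le8E.
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:two} contains Theorem 2 of ALOS. No restriction on $\hl$ is needed, and by part 3 the condition $\hu\ge8+3\sqrt\pi$ already gives $\rho^\star\in(0,1)$. Some condition on $\hu$ is unavoidable for that conclusion, since $\rho^\star=0$ whenever $E\ge1$. Under their hypotheses, the proof in ALOS gives $\rho^\star\ge1/2$, while part 3 gives $\rho^\star>0.89$. For example, $\pi=2$ and $[\hl,\hu]=[5,50]$ give $\rho^\star\approx0.984$.

Part 3 also shows that reweighting the data gains at most a constant factor in speed over proportional training. As $\hl\downarrow1$ it gains nothing, because $\al(\hl)\to q$ and hence $1-\rho^\star\to\min\{1,E\}$. As $\hu\to\infty$, the critical speed vanishes at rate $1/\hu$.

\medskip\noindent\emph{Remark} --- For $h$ near $1$ we have $m=0$, and then $\al=s-2\delta(1+\eps)/(1+\eps\lambda)$ decreases in $\eps$. Faster updating thus admits weights that slower updating excludes. The sets $\Lambda_\rho$ are not nested, and part 2 rests on a single-crossing argument instead.

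\section{Updating Speed on an Uncertain Network}\label{sec:unknown}

\subsection{When a Threshold Exists}

In this subsection we use the mean-square gap. Let $q_0=\min_iq_i$, $\gamma=\min\{1,\min_{\cT}r(T)\}$ and $\bar H=\max_{\cT}H(T)$.

Call $T$ \emph{$(J,\phi,\sigma)$-segregated}, where $\sigma\in(0,1)$, if the nodes can be partitioned into $J$ communities with two properties. First, each node places weight at most $\phi$ outside its own community. Second, each community $C$ satisfies $(1+r(T)^2)\,q(C)\le\sigma^2$. The second property says that the no-AI consensus is more accurate than the average signal of any one community.

\begin{theorem}\label{thm:class}
Let $\cT$ be any compact class, and use the mean-square gap.
\begin{enumerate}
\item Suppose that $\Lambda_\rho$ is nonempty and
\begin{equation}\label{eq:range}
\eps(1+\eps\bar H)\le\gamma q_0^2/64.
\end{equation}
Then $\Lambda_{\rho'}$ has positive measure for every $\rho'>\rho$.
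\item If some network in $\cT$ is $(J,\phi,\sigma)$-segregated, then $\Lambda_\rho$ is empty for $\eps>\eps_1:=4J\phi/(1-\sigma)$. If also $\eps_1$ satisfies \eqref{eq:range}, then $\cT$ has a threshold, and $\gamma/\bar H\le1-\rho^\star\le\eps_1$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:class} assumes no symmetry and no structure within communities. Proposition~\ref{prop:test} guarantees robust weights only up to speeds of order $1/\bar H$, whereas part 1 applies up to order $\bar H^{-1/2}$. This difference leaves room for part 2 when a bottleneck of size $\phi$ produces a mixing time of order $1/\phi$, as it does in the island model.

\begin{corollary}\label{cor:islands}
Fix any number of islands, not all of the same size, and any $\hl>1$. For all sufficiently large $\hu$, the island model has a threshold $\rho^\star\in(0,1)$ under the mean-square gap, and $1-\rho^\star=\Theta(1/\hu)$.
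\end{corollary}

\subsection{When It Does Not}

\begin{theorem}\label{thm:fail}
None of the following classes has a threshold.
\begin{enumerate}
\item \emph{Two equal nodes, any gap.} For $0<u\le1/4$ and $b=u^2/5$, let
\[
\cT=\left\{\begin{pmatrix}1-u&u\\1-u&u\end{pmatrix},\ \begin{pmatrix}1-b^2&b^2\\ b&1-b\end{pmatrix}\right\}.
\]
Then $\Lambda_\rho$ has positive measure for $\rho\le1-2u$ and is empty at $\rho=1-u/2$.
\item \emph{Three islands, realized gap.} Let $q=(0.6,0.39,0.01)$, $p(0)=(1.9,-1,-75)^\top$ and $\hl=81$, and let $\hu$ be sufficiently large. Then $\Lambda_\rho$ has positive measure for $\rho\le0.97$ and is empty at $\rho=0.99$.
\item \emph{Many islands, mean-square gap.} There are $k$, $q$ and $1<\hl<\hu$ for which $\Lambda_\rho$ has positive measure for $\rho\le1/2$ and is empty at $\rho=0.9$.
\end{enumerate}
\end{theorem}

In each case robust weights reappear as $\rho\to1$, by Proposition~\ref{prop:test}. The most segregated network in the class forces the designer to almost ignore an overweighted group. In the least segregated network, such weights overcorrect unless fast updating pulls the aggregator back.

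Each part marks a limit of a positive result. Part 1 shows that Theorem~\ref{thm:known} fails with two candidate networks. It also has $\gamma\ge1/2$ and $\bar H\le10/u^2$ under the mean-square gap. The conclusion of Theorem~\ref{thm:class}(1) therefore fails at a speed $\eps=2u\le7\bar H^{-1/2}$, which shows that the order of \eqref{eq:range} in $\bar H$ is optimal. Part 2 shows that the threshold of Theorem~\ref{thm:two} does not extend to three islands. Part 3 shows that Corollary~\ref{cor:islands} needs its condition on $\hu$.

\section{Conclusion}\label{sec:conclusion}

The tradeoff between speed and robustness found by ALOS holds for two islands at every level of homophily, with an explicit critical speed. It holds on every known network and, in mean square, on the segregated classes of Theorem~\ref{thm:class}. It fails for general classes, where a moderate slowdown can remove every robust design.

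Some questions remain open. We have not optimized the factor $8$ in Theorem~\ref{thm:two} or the dependence on $q_0$ in \eqref{eq:range}. We also do not know the smallest number of islands for which the threshold can fail under the mean-square gap.

\appendix
\section{Proofs}

\subsection{Proofs from Section~\ref{sec:general}}

\begin{lemma}\label{lem:linear}
As $\beta$ ranges over $(0,1)^k$, the vector $y=x(I-\Diag\beta)$ ranges over
\[
\cY(\alpha)=\{y>0:\ y<\alpha+yT\}.
\]
We have $x=\alpha+yT$, and hence
\begin{equation}\label{eq:wy}
Nw=\alpha+\eps\alpha T+\eps yT^2,\qquad N=1+\eps+\eps y\one.
\end{equation}
The vector $\nu=x-y$ is a probability vector, and $x(I-T)=\alpha-\nu T$.
\end{lemma}

\begin{proof}
The equation $x=\alpha R_\beta$ is equivalent to $x=\alpha+yT$. Strong connectivity gives $x>0$, so $0<y<x$. Conversely, given $y\in\cY(\alpha)$, set $x=\alpha+yT$ and $\beta_i=1-y_i/x_i\in(0,1)$. Then $x=\alpha R_\beta$. The remaining claims follow from $x=\alpha+yT$.
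\end{proof}

Since $\cY(\alpha)$ is nonempty, its closure is given by the corresponding weak inequalities.

\begin{proof}[Proof of Proposition~\ref{prop:test}]
Fix a test $f$ and define $V_j=\sup_\beta e_jR_\beta Tf$.

We first bound $V$. The matrix $Y=\sum_{t\ge1}(T^t-\one s)=(I-T+\one s)^{-1}-I$ is continuous in $T$. It satisfies $Y\one=0$ and $(I-T)Y=T-\one s$. For $x=e_jR_\beta$, Lemma~\ref{lem:linear} gives
\[
xTf=(x\one)\,sf+(e_j-\nu T)Yf\le H(T),
\]
because $sf\le0$ and $(e_j-\nu T)Y$ is a convex combination of the vectors $(e_j-e_i)Y$.

Next, for every probability vector $\alpha$,
\begin{equation}\label{eq:lin}
\sup_\beta\alpha R_\beta Tf=\alpha V.
\end{equation}
The inequality $\le$ is immediate. For the converse, take $y^j\in\cY(e_j)$ nearly optimal for $V_j$ and note that $\sum_j\alpha_jy^j\in\cY(\alpha)$. Since $Nwf=\alpha f+\eps\alpha R_\beta Tf$, exchanging the suprema over $\beta$ and $f$ gives \eqref{eq:M}.

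The identity $R_\beta=I+(I-\Diag\beta)TR_\beta$ gives $V\le Tf+(TV)^+$. Letting $\beta\to\one$ gives $V\ge Tf$. If $y'\in\cY(e_jT)$, then $y=e_j+y'\in\cY(e_j)$ and $e_j+yT=e_j+(e_jT+y'T)$. So \eqref{eq:lin} gives $V_j\ge(Tf)_j+(TV)_j$. Thus $V=Tf+(TV)^+$. Any $Z\ge Tf+(TZ)^+$ satisfies $R_\beta^{-1}Z\ge Tf$, and hence $Z\ge R_\beta Tf$ for all $\beta$. Thus $V$ is the least solution.

Part 1 follows from the definition of $M_T$. The vectors $f$ and $V_f$ are bounded uniformly over $\cT$, so $M_T$ is uniformly Lipschitz in $\alpha$. This gives part 2. Part 3 follows from $q(f+\eps V_f)\le-r(T)+\eps H(T)$ and compactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
Let $\alpha\in\Lambda_\rho$ and $\eps'=1-\rho'<\eps$. Strong connectivity gives $\alpha(I-\rho'T)^{-1}>0$. Hence, for small $\tau>0$,
\[
\zeta=\bigl((\eps-\eps')\alpha-\eps'\tau q\bigr)(I-\rho'T)^{-1}\ge0.
\]
Let $\tilde\alpha=\alpha+\tau q+\zeta T$. For every test $f$, with $V=V_f$,
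\begin{align*}
\tilde\alpha(f+\eps'V)&=\alpha(f+\eps V)+\tau qf-\zeta(I-\rho'T)V+\zeta T(f+\eps'V)\\
&=\alpha(f+\eps V)-\tau r(T)-\zeta(V-Tf-TV)\ \le\ -\tau r(T).
\end{align*}
So $M_T(\eps',\tilde\alpha/\tilde\alpha\one)<0$, and $\Lambda_{\rho'}$ has positive measure. The threshold is $\rho^\star=\inf\{\rho:\Lambda_\rho\ne\emptyset\}$, which is below $1$ by Proposition~\ref{prop:test}(3).
\end{proof}

\subsection{Proofs from Section~\ref{sec:two}}

We use repeatedly that $b=(1-\lambda)s$, $a=(1-\lambda)(1-s)$, $s\lambda=\kappa b$ and $\kappa=\lambda+\lambda\kappa$.

\begin{lemma}\label{lem:two}
Consider one two-node network with $\lambda>0$ and $s>q$. A weight $\alpha\in[0,1]$ is robust if and only if
\begin{align}
\eps\alpha\lambda\kappa&\le(s-\alpha)(1+\eps\lambda),\tag{U}\\
(s-\alpha)(1+\eps\lambda)&\le2\delta(1+\eps)-\eps(1-\alpha)m.\tag{L}
\end{align}
These conditions are equivalent to $\alpha\le\au$ and $\alpha\ge\al$, respectively. Also, $b<\au<b(1+1/\eps)$.
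\end{lemma}

\begin{proof}
Improvement means $\ell<w<s$. Here $\cY(\alpha)=\{y>0:\alpha-1<ay_1-by_2<\alpha\}$. The first column of $T^t$ is $(s+\lambda^t(1-s),\,s-\lambda^ts)^\top$, so \eqref{eq:wy} gives
\begin{equation}\label{eq:twoid}
N(w-s)=\eps\lambda\kappa(ay_1-by_2)-(s-\alpha)(1+\eps\lambda).
\end{equation}
The supremum of $ay_1-by_2$ is $\alpha$ and is not attained. Thus $w<s$ for all $\beta$ if and only if (U) holds.

The function $N(w-\ell)=N(w-s)+2\delta N$ is affine in $y$. Its coefficient on $y_1$ is positive, and its coefficient on $y_2$ is $-\eps(s\lambda^2-2\delta)$. Being nonconstant, it is positive on the open set $\cY(\alpha)$ if and only if it is nonnegative on the closure. The closure has vertices $0$, $(\alpha/a,0)$ and $(0,(1-\alpha)/b)$. Its only recession direction is $(b,a)$, along which the function increases. The minimum is therefore at the first or the third vertex, which gives (L).

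Solving (U) and (L) for $\alpha$ gives \eqref{eq:bounds}. The last claim follows from $\au=b+\kappa b/(1+\eps\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $D=\pi(h\pi+1)+h+\pi$. Then
\[
s=\frac{\pi(h\pi+1)}{D},\quad \delta=\frac{q(\pi-1)(h-1)}{D},\quad \lambda=\frac{\pi(h^2-1)}{(h\pi+1)(h+\pi)},\quad \kappa=\frac{\pi(h^2-1)}{D}.
\]
The gap $\delta$ increases in $h$, and $\delta<1-q<q$. Since $D>\pi(h\pi+1)$ and $(h+\pi)/(h+1)\le(\pi+1)/2$,
\begin{equation}\label{eq:dl}
\frac{\delta}{q\lambda}=\frac{(\pi-1)(h\pi+1)(h+\pi)}{\pi D(h+1)}<\frac{\pi^2-1}{2\pi^2}<\frac12.
\end{equation}
In particular, $s\lambda>2\delta$, so $\al>0$. Also $\au<s<1$.

\emph{Step 1: only the endpoints matter.} Fix $\eps$ and $\alpha\in[0,1]$. Condition (U) says that $\chi_1\ge0$, and (L) says that $\chi_2\ge0$ and $\chi_3\ge0$, where
\begin{align*}
\chi_1&=(1+\eps)s-\eps b-\alpha(1+\eps\kappa),\\
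\chi_2&=(1+\eps)(\alpha-\ell)-\eps\alpha a+\eps(1-\alpha)b,\\
\chi_3&=(1+\eps)(\alpha-\ell)-\eps a+\eps(1-\alpha)(2-\ell/b).
\end{align*}
Here $\chi_2$ and $\chi_3$ come from replacing $m$ by $0$ and by $(s\lambda^2-2\delta)/b=\ell/b-1-\lambda$. Put $h_0=2\pi/(\pi^2+1)<1$ and $c=\pi(\pi^2-1)/(\pi^2+1)^2$. Then
\[
s=\frac{\pi^2}{\pi^2+1}-\frac{c}{h+h_0},\qquad
\kappa=\frac{\pi(h-h_0)}{\pi^2+1}-\frac{\pi^2-1}{\pi^2+1}\cdot\frac{c}{h+h_0}.
\]
Thus $\chi_1$ is an affine function of $h$, minus $\eps b$, minus a positive multiple of $1/(h+h_0)$. So it is concave on $[1,\infty)$. The functions $a$, $\ell=2q-s$ and $\ell/b=\ell(h+\pi)/\pi$ are convex, the last because $\pi>h_0$. So $\chi_3$ is concave. Finally,
\[
(h+\pi)^2\chi_2'=(1+\eps)c\Bigl(\frac{h+\pi}{h+h_0}\Bigr)^2+\eps\alpha\pi\Bigl(\frac{h+\pi}{h\pi+1}\Bigr)^2-\eps(1-\alpha)\pi
\]
is decreasing, so $\chi_2$ is quasi-concave. Each $\chi_i$ is therefore nonnegative on $[\hl,\hu]$ if it is nonnegative at both ends. This proves part 1.

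\emph{Step 2: proportional training.} At $\alpha=q$, condition (U) reads $\eps q\lambda\kappa\le\delta(1+\eps\lambda)$. Equivalently,
\[
\eps\le\frac{\delta}{q\lambda\kappa-\delta\lambda}=\frac{\delta}{q\kappa-s\lambda}=\frac{(\pi-1)(h+\pi)}{\pi(h^2-1)}.
\]
The right side decreases in $h$ and equals $E$ at $\hu$. When this inequality holds, $m\le\lambda\kappa$ and $1-q<q$ give
\[
\delta(1+\eps\lambda)+\eps(1-q)m\le2\delta(1+\eps\lambda)<2\delta(1+\eps),
\]
so (L) holds strictly at $q$. Hence $q\in\Lambda_\rho$ if and only if $\eps\le E$. In that case $\al(h)<q\le\au(h)$ throughout $[\hl,\hu]$, so $\Lambda_\rho$ has positive length and $P_{\hl}(\eps),P_{\hu}(\eps)>0$.

If $\eps>E$, then $\au(\hu)<q$. For $\alpha=\au(\hu)$, we have $\chi_1=q-\alpha>0$ at $h=1$ and $\chi_1=0$ at $\hu$. Concavity gives $\au(\hl)\ge\au(\hu)$.

Thus, for every $\eps$, the set $\Lambda_\rho$ has positive length, is a point, or is empty according as $\min\{P_{\hl}(\eps),P_{\hu}(\eps)\}$ is positive, zero or negative.

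\emph{Step 3: single crossing.} Let $1<h\le\hu$. Then $P_h(0)=\delta_*+\delta>0$. Using $s_*\lambda_*=\kappa_*b_*$, $b_*<q<s$ and $s\lambda>2\delta$, the coefficient of $\eps^2$ in $P_h$ is
\[
\kappa_*\bigl[2\delta-s\lambda(1-b_*/s)-(1-b_*)m\bigr]\le\frac{2\delta\kappa_*b_*}{s}<\frac{2\delta s_*}{s}\le\delta_*+\delta.
\]
The last inequality holds because $(\delta_*+\delta)s-2\delta s_*=(\delta_*-\delta)(q-\delta)\ge0$. If the coefficient is nonpositive, then $P_h$ has at most one positive root. If it is positive, then the product of the two roots exceeds $1$. In either case $P_h$ has at most one root in $(0,1]$, counted with multiplicity. Together with Step 2, this proves part 2.

\emph{Step 4: bounds.} Step 2 gives $1-\rho^\star\ge\min\{1,E\}$. Now let $\alpha\in\Lambda_\rho$ and evaluate all quantities at $\hu$. By (L) and \eqref{eq:dl},
\[
\alpha\ge s-2\delta\,\frac{1+\eps}{1+\eps\lambda}\ge q-\delta\,\frac{3-\lambda}{1+\lambda}>q\Bigl(1-\frac{\lambda(3-\lambda)}{2(1+\lambda)}\Bigr)\ge\frac q2.
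\]
Conditions (U) and (L) together give $\eps\alpha\lambda\kappa\le4\delta$. Hence $\eps<8\delta/(q\lambda\kappa)<8E$.
\end{proof}

\subsection{Proofs from Section~\ref{sec:unknown}}

Let $K=q_0^{-1/2}>1$. Under the mean-square gap, every probability vector satisfies $\|w-q\|^2=\sum_iw_i^2/q_i-1<K^2$. Every test $f=\psi-r\one$ therefore satisfies $|\psi_i|\le K$ and $-2K\le f_i\le K$. Taking $v_i=q_i\psi_i$ in the definition of a test gives $\sum_iq_i\psi_i^2\le1$.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
\emph{Part 1.} Condition \eqref{eq:range} bounds both $\eps$ and $\eps^2\bar H$ by $\gamma/(64K^4)$. Let $\alpha\in\Lambda_\rho$, $\eps'=1-\rho'$, $d=\eps-\eps'>0$ and $\tau=4Kd/\gamma$. Fix $T\in\cT$ and a test $f=\psi-r\one$. Write $V=V_f$ and $V^*=\max\{0,\max_iV_i\}$, so that $-2K\le V_i\le V^*\le\bar H$. We show that
\[
G:=d^{-1}(\alpha+\tau q)(f+\eps'V)\le-K.
\]
Proposition~\ref{prop:test}(2), applied to $(\alpha+\tau q)/(1+\tau)$, then gives the result. Since $\alpha(f+\eps V)\le0$ and $qf\le-\gamma$,
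\begin{equation}\label{eq:G}
G\le\min\{-\alpha V,\ \alpha f/\eps\}-4K+4K\eps V^*/\gamma.
\end{equation}
If $V^*\le\gamma/(4\eps)$, this gives $G\le2K-4K+K=-K$.

Otherwise $V^*>2K$. Let $j$ maximize $f_j+V_j$. Since $V=\max\{Tf,\,T(f+V)\}$ and $Tf\le K\one$, we have $V^*\le f_j+V_j$. Hence $f_j\ge0$ and $V_j\ge V^*-K\ge V^*/2$. There are two cases.

If $\alpha_j\ge8K\eps/\gamma$, then $\alpha V\ge4K\eps V^*/\gamma-2K$, and \eqref{eq:G} gives $G\le-2K$.

If $\alpha_j<8K\eps/\gamma$, then $\alpha_j\le q_j/2$, while $\psi_j=f_j+r>0$. Dropping the negative $j$th term and applying Cauchy--Schwarz,
\[
(\alpha-q)\psi\le\bigl(\|\alpha-q\|^2-q_j/4\bigr)^{1/2}\le\|\alpha-q\|-\frac1{8K^3}.
\]
Letting $\beta\to\one$ in the definition of $\Lambda_\rho$ gives $\|\alpha-q\|\le(1+\eps)r+\eps\|\alpha T-q\|\le r+2K\eps$. Hence $\alpha f\le2K\eps-1/(8K^3)\le-1/(16K^3)$. Now \eqref{eq:G} gives
\[
G\le-\frac1{16K^3\eps}-4K+\frac{4K\eps\bar H}{\gamma}\le-4K.
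\]

\emph{Part 2.} Let $T$ be the segregated network. We may assume $\eps_1<1$, so that $2\phi\le(1-\sigma)/2$. By Cauchy--Schwarz, $\|w-q\|\le r(T)$ implies $w(C)^2\le(1+r(T)^2)q(C)\le\sigma^2$ for every community $C$.

Let $\alpha\in\Lambda_\rho$ and choose $C$ with $\alpha(C)\ge1/J$. Set $y=\sum_{t\ge0}\alpha_C(T_{CC})^t$ on $C$ and $y=0$ elsewhere, where subscripts denote restriction. The series converges because $C$ is a proper subset. The vector $y$ lies in the closure of $\cY(\alpha)$, and it satisfies $y\one\ge1/(J\phi)$ and $(yT^2)(C)\ge(1-2\phi)y\one$. By \eqref{eq:wy} and $w(C)\le\sigma$,
\[
\eps(1-\sigma-2\phi)\,y\one\le\sigma(1+\eps)\le2.
\]
Hence $\eps\le\eps_1$. If $\eps_1$ satisfies \eqref{eq:range}, then part 1 applies whenever $\Lambda_\rho$ is nonempty, so a threshold exists. The lower bound on $1-\rho^\star$ comes from Proposition~\ref{prop:test}(3).
\end{proof}

For the island model, write $\eta=h-1$, $c_i=1+\eta q_i$, $\omega_i=\eta q_i/c_i$ and $Q=\sum_iq_i^2$. From \eqref{eq:F},
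\[
(Fv)_i=\frac{\eta q_iv_i+qv}{c_i},\qquad s_i=\frac{q_ic_i}{1+\eta Q}.
\]
Suppose that $sf=0$. Then the vector $(c_if_i)_i$ has $q$-mean zero, so $F$ maps it to $g=(\eta q_if_i)_i$. The vector itself equals $f+g$. Therefore
\begin{equation}\label{eq:g}
g=Ff+Fg.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:islands}]
We have $s_i-q_i=\eta q_i(q_i-Q)/(1+\eta Q)$. So $r$ is positive and increasing in $h$, and $\gamma$ does not depend on $\hu$. For $\psi$ as in the definition of a test, apply \eqref{eq:g} to $f=\psi-(s\psi)\one$. This gives $\sum_{t\ge1}(e_i-e_j)F^t\psi=g_i-g_j\le4K\eta$. Hence $\bar H\le4K\hu$.

At $h=\hu$, take the islands as communities, with $\phi=1/(1+(\hu-1)q_0)$. Since $1+r^2\le\max_is_i/q_i\le q_{\max}/Q$, we may take $\sigma^2=q_{\max}^2/Q<1$. Then $\eps_1$ and $\eps_1(1+\eps_1\bar H)$ are both $O(1/\hu)$. Theorem~\ref{thm:class}(2) applies for large $\hu$.
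\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
\emph{Part 1.} In the first network, $w=s-(s-\alpha)/N$ with $s=1-u$, and $N$ ranges over $(1+\eps,\infty)$. The robust weights for it are those with $u-\eps(1-2u)\le\alpha<1-u$.

In the second network, $s=1/(1+b)$, $\ell=b/(1+b)$ and $0<\lambda<1-b$. Thus $s\lambda^2<s\lambda<s(1-b)=2\delta$, so $m=0$ and $\al<\ell<b$. By Lemma~\ref{lem:two}, the robust weights for it include the nondegenerate interval $[b,\au]$ and lie below $b(1+1/\eps)$.

For $\eps\ge2u$, the first network admits all of $[0,1-u)$, so $\Lambda_\rho$ has positive length. At $\eps=u/2$, the first network requires $\alpha\ge u/2$, while the second requires $\alpha<u^2/5+2u/5<u/2$. Under the mean-square gap, the two networks have $r=2\delta\ge1/2$, and their values of $H$ are $0$ and $2\kappa<10/u^2$.

\emph{Part 2.} Here $\eta\ge80$, $\hat\theta=0$, $Q=0.5122$ and $(Fp(0))_i=\omega_ip_i(0)$. The no-AI gap is
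\[
r=sp(0)=\frac{0.5244\,\eta}{1+0.5122\,\eta}\in(0.9994,\,1.024).
\]
The two tests are $f^\pm=\pm p(0)-r\one$. Write $V^\pm$ for their values.

Since $sf^+=0$, equation \eqref{eq:g} holds with $g_i=\eta q_i(p_i(0)-r)$. We have $g_1-g_2>0.39\eta$ and $g_3-g_2=\eta(0.38r-0.36)>0.019\eta$. So $Z=g-g_2\one$ is nonnegative and solves $Z=Ff^++(FZ)^+$, which gives $V_2^+\le0$. Also $V^+-g\ge F(V^+-g)$, so $V^+-g$ is constant by strong connectivity. Since $V_2^+\ge(Ff^+)_2\ge-3$,
\begin{equation}\label{eq:Vplus}
V_i^+\ge0.019\eta-3\qquad(i=1,3).
\end{equation}

For $f^-$, put $z=r-\omega_2$. Since $Q>q_2$, we have $r\ge1.0238\,\omega_2$. Since $\omega_2>0.968$, it follows that $z>0.023$. We claim that $Z=(-z,-z,39\eta z)^\top$ satisfies $Z\ge Ff^-+(FZ)^+$. First, $qZ\le0.39\eta z$. At nodes $i=1,2$, this gives $(FZ)_i\le0$, and we have $(Ff^-)_i\le-z$. At node 3,
\[
(Ff^-)_3+(FZ)_3^+\le\frac{0.75\eta+\eta q_3Z_3+0.39\eta z}{c_3}\le Z_3,
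\]
because $0.75+0.39z\le39z$. This proves the claim. As $(Ff^-)_2=-z$, we conclude that $V_2^-=-z$.

For $\eps\ge0.03$ and every $h\ge81$, we now have
\[
e_2(f^++\eps V^+)\le-1,\qquad e_2(f^-+\eps V^-)=1-r-\eps z\le0.0006-0.00069<0.
\]
So $\Lambda_\rho$ has positive measure.

Now let $\eps=0.01$. At $h=81$ we have $1-r>0.00057$ and $z<0.031$, so $e_2(f^-+\eps V^-)>0$. This excludes from $\Lambda_\rho$ a neighborhood of $e_2$ that does not depend on $\hu$. At $h=\hu$, however, $\alpha(f^++\eps V^+)\le0$ and \eqref{eq:Vplus} force $\alpha_1+\alpha_3=O(1/\hu)$. Hence $\Lambda_\rho$ is empty for large $\hu$.

\emph{Part 3.} Let $q_1=10^{-5}$, and give each of the other $k-1$ islands the share $q'=(1-q_1)/(k-1)<q_1$. We call these the small islands. Put $\xi=\eta q'$. Merging the small islands gives a two-node network with
\[
a=\frac{1-q_1}{1+\eta q_1},\qquad b=\frac{q_1}{1+\xi},\qquad \lambda>0,\qquad s_1=\frac{q_1(1+\eta q_1)}{q_1(1+\eta q_1)+(1-q_1)(1+\xi)}.
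\]
Let $\ell=2q_1-s_1$. The weight $s_1$ equals $q_1$ at $h=1$ and increases in $h$. Choose $k$ so large that $s_1\ge1/2$ when $\xi=10^{-3}$. Define $\hl$ by $s_1=1.8q_1$ and $\hu$ by $\xi=110$.

For a row vector $v$, let $v^\perp$ be its restriction to the small islands minus its mean there. Then
\begin{equation}\label{eq:split}
r^2-\|w-q\|^2=\frac{(s_1-w_1)(w_1-\ell)}{q_1(1-q_1)}-\|w^\perp\|^2.
\end{equation}

Let $\eps=0.1$ and suppose that $\alpha\in\Lambda_\rho$. Taking $\beta$ constant across the small islands, \eqref{eq:split} shows that $\alpha_1$ is robust for the merged network. At $\hu$, Lemma~\ref{lem:two} gives $\alpha_1<11q_1/111<0.1q_1$. At $\hl$, letting $\beta\to\one$ gives $(1+\eps)\ell\le\alpha_1+\eps(b+\lambda\alpha_1)$. Hence $\alpha_1\ge\ell-\eps q_1=0.1q_1$, a contradiction.

Now let $\eps\ge1/2$, and let $\alpha$ be uniform on the small islands, with $\alpha_1=0$. Take any $\beta$. Summing $y$ over the small islands gives a point of the corresponding set for the merged network, with the same $N$ and $w_1$. So \eqref{eq:twoid} gives $N(s_1-w_1)\ge s_1$. Every entry in the first column of $F$ is at least $b$, so $w_1\ge b(N-1)/N\ge b/3$.

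It remains to bound $w^\perp$. With $\omega=\xi/(1+\xi)$, we have $(vF)^\perp=\omega v^\perp$ for every $v$. Since $\alpha^\perp=0$, Lemma~\ref{lem:linear} gives $x^\perp=\omega y^\perp$. Therefore $x^\perp=-\xi\nu^\perp$ and $Nw^\perp=-\eps\omega\xi\nu^\perp$. For a small island $j$,
\[
\nu_j=\alpha_j+(yF)_j-y_j\le q'(2+y\one).
\]
As $\nu$ is a probability vector, $\|\nu^\perp\|^2\le\max_{j\ge2}\nu_j/q'\le2+y\one\le N/\eps$. Thus $N\|w^\perp\|^2\le\xi^2$.

If $\xi\le10^{-3}$, then $s_1\ge1.8q_1$ and $b/3-\ell\ge0.13q_1$. If $10^{-3}\le\xi\le110$, then $s_1\ge1/2$ and $b/3-\ell\ge0.49$. In both cases \eqref{eq:split} gives
\[
N\bigl(r^2-\|w-q\|^2\bigr)\ge\frac{s_1(b/3-\ell)}{q_1}-\xi^2\ge10^{-6}.
\]
Hence $M_F(\eps,\alpha)\le-10^{-6}/(2K)$ for all $h\in[\hl,\hu]$, and $\Lambda_\rho$ has positive measure.
\end{proof}

\end{document}
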